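\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\rk}{rk}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Approximating the Hadwiger Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hadwiger number of a graph is the order of its largest complete minor. In 2007, Alon, Lingas and Wahl\'en showed how to approximate it within a factor of $O(\sqrt n)$ in $n$-vertex graphs. We give a randomised polynomial-time algorithm with ratio $O(n^{0.49})$. More precisely, the algorithm finds a complete minor whose order is within a factor of $n^{1/2-1/94}(\log n)^{O(1)}$ of the optimum. The only earlier route below $\sqrt n$ that we know of uses the recent polynomial form of the graph minor structure theorem, and gives the exponent $\frac12-\frac1{9202}$. Our proof does not use the structure theorem. It rests on the fact that a complete minor of order close to $\sqrt n$ forces complete minors inside many small subgraphs.
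\end{abstract}

\maketitle

\section{Introduction}

A basic algorithmic problem in graph minor theory is to find a large complete minor\footnote{Graphs are finite and simple. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$. Logarithms have base $2$.} in a given graph. The \emph{Hadwiger number} $\eta(G)$ is the largest $t$ such that $K_t$ is a minor of $G$. Eppstein \cite{Eppstein} proved that computing $\eta(G)$ is NP-hard, and Wahl\'en \cite{Wahlen} ruled out a polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. Alon, Lingas and Wahl\'en \cite{ALW} gave an $O(\sqrt n)$-approximation for $n$-vertex graphs. They also proved that the exponent $\frac12$ is optimal for the corresponding problem about subdivisions, unless NP has zero-error quasi-polynomial algorithms. Eppstein \cite{Eppstein} drew attention to the gap that remains for minors.

The square root arises as follows. If $\eta(G)=h$ then $G$ has at least $\binom h2$ edges, so density alone yields a complete minor of order roughly $h^2/n$. This gives nothing when $h\le\sqrt n$. For example, density does not distinguish the planar $\sqrt n\times\sqrt n$ grid from the same grid with both diagonals added to every square, which has Hadwiger number $\Theta(\sqrt n)$.

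An \emph{$H$-model} in $G$ is a family of disjoint connected subgraphs of $G$, called \emph{branch sets}, one for each vertex of $H$, such that the branch sets of adjacent vertices are joined by an edge. Our main result is the following.

\begin{theorem}\label{th:main}
There is a randomised polynomial-time algorithm that, given an $n$-vertex graph $G$, with high probability finds a $K_t$-model in $G$ with
\[
\eta(G)\le t\cdot n^{23/47}(\log n)^{O(1)} .
\]
In particular, the Hadwiger number can be approximated within a factor of $O(n^{0.49})$.
\end{theorem}

We have not seen a ratio below $\sqrt n$ stated before, but one can be deduced from known results. Gorsky, Seweryn and Wiederrecht \cite{GSW} gave a randomised algorithm, polynomial in both $n$ and $t$, that finds either a $K_t$-model or the decomposition in the graph minor structure theorem, with parameters $O(t^{2300})$. In the second case $\eta(G)\in O(t^{2301})$ by a theorem of Joret and Wood \cite{JW}. Balancing this against the density bound gives the exponent $\frac12-\frac1{9202}$. Theorem~\ref{th:main} improves this to $\frac12-\frac1{94}$. We do not determine the optimal exponent.

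Here is the idea of the proof. If $G$ has no small separators then a $K_t$-model is easily found. Otherwise we cut $G$ into small pieces whose total boundary is much less than $\eta(G)^2$. Counting the edges of an optimal model shows that many pieces have a dense minor, and hence a large complete minor (Lemma~\ref{lem:small}). We cannot find these minors. However, their existence guarantees that a simple procedure finds a `twisted' family of paths in each such piece (Lemma~\ref{lem:twist}). We attach the pieces to one side of a grid (Lemma~\ref{lem:rooted}), and use $t^2$ twists to weave the rows of the grid into a $K_t$-model (Lemma~\ref{lem:weave}).

Three lines of earlier work enter the proof.
\begin{itemize}
\item We use the polynomial-time grid theorem of Hajiaghayi \cite{Haj}, which has exponent $6$. With exponent $a\ge6$ in its place, the same proof gives the ratio $n^{(4a-1)/(8a-1)}(\log n)^{O(1)}$. Thus the earlier theorem of Chekuri and Chuzhoy \cite{CC}, where $a=98$, already gives the exponent $\frac12-\frac1{1566}$.

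\item Lemma~\ref{lem:twist} is a variant of the theorem on crooked transactions of Robertson and Seymour \cite{RS9}; see also \cite{KTW,GSW}. Its last step is the known fact that a planar graph with one vortex has small Hadwiger number \cite{SW,JW}. Building complete minors from a grid with many crossings is also a standard idea \cite{KTW,GSW}. We prove the forms that we need.

\item Marx, Seymour and Wollan \cite{MSW} proved that a set that is highly connected to a large grid can be attached to one side of a grid minor. Grids that agree with a given linked set are constructed in \cite{KTW}. Lemma~\ref{lem:rooted} is a polynomial-time version of these results, which loses some roots but needs only a grid of linear size.
\end{itemize}

\section{Definitions and Tools}

From now on $n$ is the order of the input graph. We assume that $n$ is large, since small inputs can be solved by exhaustive search. \emph{Efficiently} means by a possibly randomised algorithm that runs in time $n^{O(1)}$, with an absolute exponent. By repetition, we may ignore the failure probabilities of the quoted algorithms.

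For a set $Z$ of vertices, $N(Z)$ is the set of vertices outside $Z$ with a neighbour in $Z$. A \emph{separation} of $H$ is a pair $(Y,Z)$ with $Y\cup Z=V(H)$ and no edge between $Y\setminus Z$ and $Z\setminus Y$. Its \emph{order} is $|Y\cap Z|$. A set $U\subseteq V(H)$ is \emph{$\gamma$-linked} in $H$ if every separation satisfies
\[
\min\{|U\cap Y|,|U\cap Z|\}\le\gamma\,|Y\cap Z| .
\]
Such a set lies in one component of $H$, and is $\gamma$-linked in every supergraph of $H$. By the usual balanced separator property, $H$ then has treewidth at least $|U|/(3\gamma)-1$.

We use three known theorems. The first is a weak form of a theorem of Kostochka \cite{Kostochka} and Thomason \cite{Thomason}; see \cite{ALW} for its algorithmic use.

\begin{theorem}\label{th:dense}
There is an integer-valued function $d(t)\in O(t\log t)$ such that a $K_t$-model can be found efficiently in every non-empty graph $H$ with $\|H\|\ge d(t)\,|H|$.
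\end{theorem}

\begin{theorem}[Hajiaghayi {\cite[Theorem 1.1]{Haj}}]\label{th:grid}
There is a function $\tau(g)\le g^6(\log 2g)^{O(1)}$ such that a model of the $g\times g$ grid can be found efficiently in every graph with treewidth at least $\tau(g)$.
\end{theorem}

Suppose that some vertices of a graph, called \emph{terminals}, are linearly ordered. A \emph{cross} consists of an $x_1$--$x_3$ path and a disjoint $x_2$--$x_4$ path, for terminals $x_1<x_2<x_3<x_4$.

\begin{theorem}[Two Paths Theorem \cite{Seymour,Shiloach,RS9}]\label{th:two}
A cross in a graph $I$ can be found efficiently if one exists. If there is none, then there is a set $F$ of non-terminal vertices with the following properties. Each component $C$ of $I[F]$ has $|N(C)|\le3$. The graph obtained from $I-F$ by making each $N(C)$ a clique can be drawn without crossings in a disc, with the terminals in order on the boundary.
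\end{theorem}

A \emph{division} of $H$ is a family of edge-disjoint subgraphs, called \emph{pieces}, whose union is $H$. The \emph{boundary} $\partial P$ of a piece $P$ is the set of its vertices that lie in another piece. The next two lemmas are standard, in the manner of Frederickson \cite{Fred} and of Chekuri, Khanna and Shepherd \cite{CKS} respectively. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:divide}
Given an $n$-vertex graph $G$ and $r\ge144t^3$, we can efficiently find either a $K_t$-model, or a division of $G$ into pieces with at most $r$ vertices such that $\sum_P|\partial P|\le32\,t^{3/2}n/\sqrt r$.
\end{lemma}

\begin{lemma}\label{lem:linked}
There is a positive integer $\gamma\in O(\log^2n)$ with the following property. Given a graph $H$ with $|H|\le n$ and $X\subseteq V(H)$, we can efficiently find a division of $H$ such that $W_Q:=\partial Q\cup(X\cap V(Q))$ is $\gamma$-linked in $Q$ for each piece $Q$, and $\sum_Q|W_Q|\le2|X|$.
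\end{lemma}

We fix this value of $\gamma$ for the rest of the paper.

\section{Twisted Arches}

Consider a graph with ordered terminals. A path between two terminals has a smaller \emph{left end} and a larger \emph{right end}. An \emph{arch of order $p$} is a family of $p$ disjoint such paths, in which every left end precedes every right end. The arch is \emph{twisted} if the last left end and the first right end belong to different paths. We first show how twisted arches are used.

\begin{lemma}\label{lem:weave}
Consider a grid with $t$ rows, whose terminals are the vertices of the top row, ordered from left to right. Suppose that each of $t^2$ disjoint intervals of columns contains all the ends of a given twisted arch of order $2t$. Suppose that the paths in these arches are disjoint, and meet the grid only in their ends. Then we can efficiently find a $K_t$-model in the union of the grid and the arches.
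\end{lemma}

\begin{proof}
In each arch, let $P$ be the path with the first right end, and let $P'\ne P$ be the path with the last left end. The arch has \emph{type 1} if at least $t-1$ left ends precede that of $P$. Otherwise at least $t-1$ left ends follow that of $P$, and the arch has \emph{type 2}. Keep $\binom t2$ arches of the same type, and ignore the rest.

We grow $t$ disjoint paths, called \emph{threads}, from left to right, starting with one in each row. A thread may be stopped once it touches every other active thread, where `touches' means `is joined by an edge to'. The active threads will always occupy consecutive rows between the arches.

Given $k$ paths of the next arch, we can divert the top $k$ active threads as follows. The $j$-th thread from the top runs along its row to the column of the $j$-th left end, goes up that column, and follows the path of the arch. The thread that arrives at the $j$-th right end goes down to the $j$-th lowest of the $k$ vacated rows, and continues to the right. The other active threads go straight on. The threads remain disjoint. In the first and last columns of the interval, threads in consecutive rows touch. If $P$ is one of the $k$ paths, then the thread that uses $P$ becomes the $k$-th from the top.

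{\bf Case 1.} The arches have type 1: Suppose that $m$ threads are active, and let $x$ be the top one. For $k=2,\dots,m$ in turn, $x$ is the $(k-1)$-th thread, and thus touches the $k$-th. In the next arch, use $P$, $P'$, and $k-2$ paths whose left ends precede that of $P$. Then $x$ uses $P$ and becomes the $k$-th thread, while the lower threads keep their places. After $m-1$ arches, $x$ is the lowest active thread and touches all the others. Stop $x$ and repeat.

{\bf Case 2.} The arches have type 2: Let $x$ be the top active thread. If $x$ touches all the other active threads, then stop it. Otherwise, say $x$ does not touch the $(k+1)$-th. In the next arch, use $P$ and $k-1$ paths whose left ends follow that of $P$. Then $x$ uses $P$ and becomes the $k$-th thread, so a new pair of threads touch. Repeat.

In both cases at most $\binom t2$ arches are used, and the threads form a $K_t$-model.
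\end{proof}

The next lemma finds a twisted arch. Note that the model in its statement is not given to the algorithm.

\begin{lemma}\label{lem:twist}
Let $p\ge2$, and let $H$ be a graph with an ordered set $T$ of terminals of degree $1$, where $3$ divides $|T|$. There is an efficient procedure that either finds a twisted arch of order $p$ or fails. It does not fail if $H$ has a $K_{3p+5}$-model such that
\begin{itemize}
\item[$(*)$] $|T\cap Y|<|T|/3$ for every separation $(Y,Z)$ of order at most $3p$ in which some branch set is disjoint from $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $T$ into three intervals of equal size, and let $M$ be the middle one. Find $p$ disjoint paths from the first interval to the last, and fail if they do not exist. They exist if $(*)$ holds: otherwise Menger's Theorem gives a separation of order less than $p$ with one of these intervals on each side, and some branch set is disjoint from one side. Let $A$ and $B$ be the sets of left and right ends of the paths. By a \emph{linkage} we mean $p$ disjoint $A$--$B$ paths. Every linkage avoids $M$, since terminals have degree $1$.

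Start with $R:=M$. While some $v\in N(R)$ is avoided by a linkage in $H-R$, add $v$ to $R$. At the end:
\begin{enumerate}
\item[(a)] every vertex of $R$ is joined to $M$ by a path in $H[R]$, and
\item[(b)] $H-R$ has a linkage, and every linkage in $H-R$ contains all of $N(R)$.
\end{enumerate}
Let $\mathcal L$ be a linkage in $H-R$. If $\mathcal L$ is twisted then we are done. So assume that some path $D\in\mathcal L$ joins $a:=\max A$ to $b:=\min B$.

Suppose that some $v\in N(R)$ lies on a path $L\in\mathcal L$ other than $D$. Replace $L$ by a path that goes from $M$ through $R$ to $v$, and then along $L$ to $B$. The new path has the last left end, and $D$ has the first right end, so we have a twisted arch. Now assume that $N(R)\subseteq V(D)$.

Let $v_1,\dots,v_r$ be the vertices of $N(R)$ in order along $D$. They are distinct from $v_0:=a$ and $v_{r+1}:=b$. Let $I$ consist of $H[R]$, the edges between $R$ and $N(R)$, and a path $v_0v_1\cdots v_{r+1}$. Its terminals are $M\cup\{a,b\}$. A cross in $I$ gives a cross with the same ends in $H[R\cup V(D)]$. Together with $p-2$ paths of $\mathcal L\setminus\{D\}$, this is a twisted arch. If $I$ has no cross then the procedure fails.

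Assume that $I$ has no cross and that there is a model satisfying $(*)$. We derive a contradiction in four steps.

{\bf Step 1.} \emph{The structure of $O:=H-R$.} Call a separation $(Y,Z)$ of $O$ \emph{tight} if it has order $p$, with $A\subseteq Y$ and $B\subseteq Z$. Each path of $\mathcal L$ then has exactly one vertex in $Y\cap Z$, with the earlier vertices in $Y\setminus Z$ and the later ones in $Z\setminus Y$. We claim that there are tight separations $(Y_i,Z_i)$, for $0\le i\le r+1$, with
\[
v_i\in S_i:=Y_i\cap Z_i,\qquad Y_0\subseteq\dots\subseteq Y_{r+1},\qquad Z_0\supseteq\dots\supseteq Z_{r+1}.
\]
Take $(A,V(O))$ as the first and $(V(O),B)$ as the last. For $1\le i\le r$, property (b) and Menger's Theorem give a tight separation $(Y,Z)$ with $v_i\in Y\cap Z$. Let $(Y_i,Z_i):=(Y\cup Y_{i-1},Z\cap Z_{i-1})$. This is tight by submodularity, and $v_i\in S_i$ since $v_i\in Z_{i-1}$.

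For $i<j$, let $O_{ij}:=V(O)\setminus(Y_i\cup Z_j)$. The neighbours of $O_{ij}$ in $O$ lie in $S_i\cup S_j$. Also, $v_k\in O_{ij}$ if and only if $i<k<j$.

{\bf Step 2.} \emph{The structure of $I$.} Choose $F$ as in Theorem~\ref{th:two} with $|F|$ maximum, and let $I^*$ be the resulting graph in the disc. We may assume that $I^*$ meets the boundary of the disc only in the terminals. No triangle of $I^*$ has a vertex strictly inside it, since all such vertices could be added to $F$.

The vertices $v_i\notin F$ form, in order, an $a$--$b$ path $D^*$ in $I^*$, which cuts the disc into two sides. Let $R^*:=R\setminus F$. By (a), every vertex of $R^*$ is joined to $M$ by a path in $I^*[R^*]$. Thus all of $R^*$ is on one side of $D^*$. Only chords of $D^*$ are drawn on the other side. Delete them, and call the resulting graph $J$. Then all vertices of $D^*$ lie on one face of $J$.

We claim that $N_I(C)$ is still a clique in $J$, for each component $C$ of $I[F]$. Each of $v_1,\dots,v_r$ has a neighbour in $R$. Hence, by (a), $N_I(C)$ contains a vertex $z\in R^*$. If $xy$ were a deleted chord with $x,y\in N_I(C)$, then $xy$ and the path $xzy$ would lie on opposite sides of $D^*$. The vertices of $D^*$ between $x$ and $y$ would then be strictly inside the triangle $xyz$, which is impossible.

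{\bf Step 3.} \emph{Moving the model.} Let $\beta(u):=\{u\}$ for $u\in R^*$, and let $\beta(v_i):=S_i$ for $v_i\in V(D^*)$. Let $\Omega$ be the union of these sets. Say that a set is \emph{covered} if it is contained in $\bigcup_{u\in X}\beta(u)$ for some clique $X$ of $J$ with $|X|\le3$.

Every vertex and every edge of $O$ lies within $Z_i\cap Y_j$ for some edge $v_iv_j$ of $D^*$ with $i<j$. Moreover, $Z_i\cap Y_j=S_i\cup O_{ij}\cup S_j$, and $O_{ij}$ is disjoint from $\Omega$. An edge of $H[\Omega]$ with an end in $R$ is an edge of $J$, since $S_i\cap V(D)=\{v_i\}$. Hence every edge of $H[\Omega]$ is covered.

For a component $C$ of $I[F]$, let $\widehat C$ be the union of $C\cap R$ and the sets $O_{ij}$ for which $v_iv_j\in E(D^*)$ and $v_{i+1},\dots,v_{j-1}$ is a non-empty path in $C$. Then $N_H(\widehat C)$ is covered, by the clique $N_I(C)$. Every other vertex of $H-\Omega$ lies in a set $O_{i,i+1}$ with $v_iv_{i+1}\in E(D^*)$, and the neighbours of this set in $H$ lie in $S_i\cup S_{i+1}$. Therefore the neighbourhood of each component of $H-\Omega$ is covered.

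In particular, each such component has at most $3p$ neighbours. It is also disjoint from $M$. By $(*)$, it contains no branch set. So every branch set meets $\Omega$. Let $H'$ be obtained from $H[\Omega]$ by making the neighbourhood of each component of $H-\Omega$ a clique. The intersections of the branch sets with $\Omega$ form a $K_{3p+5}$-model in $H'$.

Let $J^+$ be obtained from $J$ by replacing each vertex $u$ with a clique on a new copy of $\beta(u)$, and each edge with a complete bipartite graph. The copies of any $x\in\Omega$ induce a connected subgraph of $J^+$, since $S_i\cap S_k\subseteq S_j$ for $i<j<k$. Every edge of $H'$ is covered, so $H'$ is a minor of $J^+$. Thus $J^+$ has a $K_{3p+5}$-model.

{\bf Step 4.} \emph{Bounding $\eta(J^+)$.} By planarity, at most four branch sets of this model lie within $R^*$. Discard them. For each remaining branch set, contract every component of its intersection with $R^*$ into an adjacent vertex of the same branch set outside $R^*$. Delete the rest of $R^*$. The same operations on $J$ give a graph on $V(D^*)$, which is outerplanar by Step 2 and so has treewidth at most $2$. Since $|\beta(u)|\le p$ for all $u$, the graph obtained from $J^+$ has treewidth at most $3p-1$. But it has a $K_{3p+1}$-model, which is the desired contradiction.
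\end{proof}

\section{Rooted Grids}

A model of a grid is \emph{$S$-rooted} if each branch set in its top row contains a vertex of $S$. This section proves the following result.

\begin{lemma}\label{lem:rooted}
Let $k\ge t\ge2$. Let $U$ be $\gamma$-linked in $H$, with $|U|\ge3\gamma(\tau(16k)+1)$. Let $S$ be a set of $k$ vertices such that $H$ has $k$ disjoint $S$--$U$ paths. Then we can efficiently find an $S$-rooted model of the grid with $t$ rows and $\lceil k/(8\gamma)\rceil$ columns.
\end{lemma}

Fix a model of the $g\times g$ grid in a graph $H$. A \emph{row} or \emph{column} of the model is the union of the corresponding branch sets. If $X\subseteq V(H)$ and $|X|<g$, then the rows and columns that avoid $X$ lie in one component of $H-X$. Denote its vertex set by $Z(X)$. Such a set $X$ is a \emph{cut} for $A\subseteq V(H)$ if $A\cap Z(X)=\varnothing$. The \emph{rank} $\rk(A)$ is the minimum size of a cut for $A$, or $g$ if there is none.

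Suppose that $\rk(A)<g/2$, and that $X$ and $X'$ are minimum cuts for $A$. Some row lies in $Z(X)\cap Z(X')$. So the neighbourhoods of $Z(X)\cap Z(X')$ and $Z(X)\cup Z(X')$ are cuts for $A$, and both are minimum by submodularity. Hence there is a minimum cut $X$ with $Z(X)\subseteq Z(X')$ for every minimum cut $X'$. We call it the \emph{closest} cut. It satisfies $X=N(Z(X))$. The rank and the closest cut can be found by one maximum flow computation for each row.

\begin{lemma}\label{lem:anchor}
If $U$ is $\gamma$-linked in $H$ and $|U|\ge3\gamma(\tau(g)+1)$, then we can efficiently find a model of the $g\times g$ grid for which $\rk(U)\ge g/2$.
\end{lemma}

\begin{proof}
Find a model by Theorem~\ref{th:grid}. Suppose that $s:=\rk(U)<g/2$. Let $X$ be the closest cut for $U$, let $Z:=Z(X)$, and let $v\in Z$. We show that $U$ is $\gamma$-linked in $H-v$. We may then repeat the argument in $H-v$. This suffices, because the rank for a given model does not decrease on passing to a supergraph.

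Let $(Y_1,Y_2)$ be a separation of $H-v$, and let $S:=Y_1\cap Y_2\cap(X\cup Z)$. First suppose that $|S|<|X\cap Y_i|$ for both $i$. Then $|X\cup S\cup\{v\}|\le2s<g$, so some row avoids this set. The row lies in $Z$ and avoids $Y_1\cap Y_2$. By symmetry, say it lies in $Y_2\setminus Y_1$. Let
\[
X':=S\cup\{v\}\cup(X\setminus Y_1).
\]
Then $|X'|\le s$, and $X'$ contains all neighbours of $Z\cap(Y_2\setminus Y_1)$. Hence $Z(X')\subseteq Z\setminus\{v\}$, contradicting the choice of $X$.

So, without loss of generality, $|S|\ge|X\cap Y_2|$. Then $(Y_1\cup X\cup Z,\;Y_2\setminus Z)$ is a separation of $H$ of order
\[
|Y_1\cap Y_2|-|S|+|X\cap Y_2|\le|Y_1\cap Y_2| .
\]
Its sides contain $U\cap Y_1$ and $U\cap Y_2$ respectively, since $U\cap Z=\varnothing$. Thus one of these two sets has size at most $\gamma|Y_1\cap Y_2|$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
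Apply Lemma~\ref{lem:anchor} with $g:=16k$. We first show that $\rk(S)\ge k/(2\gamma)$. Let $|X|<k/(2\gamma)$. The set $X\cup(U\cap Z(X))$ is a cut for $U$ unless it has size at least $g$. Thus $|U\cap Z(X)|\ge g/2-|X|>\gamma|X|$. Since $U$ is $\gamma$-linked, $|U\setminus Z(X)|\le\gamma|X|$. So fewer than $k$ of the $S$--$U$ paths meet $X$ or end outside $Z(X)$. Hence one of them lies in $Z(X)$, and $X$ is not a cut for $S$.

Call an edge \emph{spare} unless it joins two branch sets that are adjacent in the grid. As long as this can be done without reducing $\rk(S)$, contract an edge with both ends in one branch set, or delete some other spare edge. A contracted vertex belongs to $S$ if either end of the edge did. It is enough to find a rooted model in the resulting minor, which we still call $H$. Let $s:=\rk(S)$, so $k/(2\gamma)\le s\le k$. Let $X$ be the closest cut for $S$, and let $Z:=Z(X)$.

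We claim that no spare edge $xy$ has an end in $Z$. If $x$ and $y$ are in one branch set, then $H/xy$ has a cut of size less than $s$. Its preimage is a cut in $H$, which must be minimum and contain both $x$ and $y$. Otherwise, $H-xy$ has a cut $X'$ of size less than $s$. Since $X'$ is not a cut in $H$, exactly one end of the edge, say $x$, lies in the set $Z(X')$ computed in $H-xy$. Then $X'\cup\{x\}$ is a minimum cut in $H$, and $Z(X'\cup\{x\})$ contains neither $x$ nor $y$. In both cases $x,y\notin Z$, because $X$ is closest.

It follows that every vertex of $Z$ is a whole branch set, and its neighbours all lie in branch sets adjacent to it in the grid.

Split the rows into eight bands of $2k$ consecutive rows. Some band contains at most $s/8$ vertices of $X$. Choose rows $R_1,\dots,R_t$ of this band, in order, that avoid $X$. They lie in $Z$. Let $\Gamma$ be the set of vertices of $Z$ in all the rows from $R_1$ to $R_t$ inclusive.

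If $|X'|<s$ then $Z(X')$ meets $S$. It also contains a column, and so meets $R_1$. By Menger's Theorem there are $s$ disjoint $S$--$R_1$ paths. Stop each path at its first vertex in $\Gamma$. If this vertex is not in $R_1\cup R_t$, then its predecessor lies in a row between $R_1$ and $R_t$ inclusive, and thus belongs to $X$. Discard these paths, of which there are at most $s/8$. Also discard the paths that end in a column that meets $X$ within the band. There are at most $s/4$ of these.

At least $5s/8$ paths remain. By symmetry, at least $s/4$ of them end in $R_1$. Their ends lie in distinct columns, and the parts of these columns between $R_1$ and $R_t$ lie in $\Gamma$. These parts form a grid model with $R_1,\dots,R_t$. Adding the paths to the top row makes it $S$-rooted. It has at least $s/4\ge k/(8\gamma)$ columns.
\end{proof}

\section{Small Models}

We now show that a graph with Hadwiger number close to $\sqrt n$ has many disjoint small subgraphs with large complete minors, all well connected to one linked set.

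A \emph{frame} in $G$ consists of vertex-disjoint subgraphs $G_0,G_1,\dots,G_N$, a set $U$ that is $\gamma$-linked in $G_0$, and a list of clusters. A \emph{cluster} is a pair $(Q,W)$, where $Q$ is a subgraph of $G_i$ for some $i\ge1$, and $W$ is $\gamma$-linked in $Q$. An \emph{exit} of this cluster is a $W$--$U$ path in $G$ that meets $Q$ only in its first vertex, and avoids $G_j$ for all $j\notin\{0,i\}$. The cluster is \emph{good} if
\begin{itemize}
\item $Q$ has a $K_{\lceil n^{0.1}\rceil}$-model in which every branch set meets $W$, and
\item the cluster has at least $n^{0.12}$ disjoint exits.
\end{itemize}

\begin{lemma}\label{lem:small}
Let $G$ have $n$ vertices. Let $t$ and $h$ be integers with $3\le t\le n^{1/40}$ and $n^{0.48}\le h\le\eta(G)$, and let $d:=d(t)$. We can efficiently find either a $K_t$-model, or a list of frames such that, with probability $1-o(1)$, some frame in the list has the following properties:
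\begin{enumerate}
\item[(i)] $|U|\ge h^3/(10^5dn)$, and
\item[(ii)] at least $n^{0.09}$ of the subgraphs $G_1,\dots,G_N$ contain a good cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:divide} with $r=\sqrt n$. By that lemma and Theorem~\ref{th:dense}, we may assume that
\[
\sum_P|\partial P|\le n^{0.79},\qquad \|G\|<dn,\qquad \|P\|<d\sqrt n\le n^{0.53}\ \text{ for each piece }P.
\]
Select each piece independently with probability $n^{-0.33}$, and let $P_1,\dots,P_N$ be the selected pieces. Obtain $G_i$ from $P_i$ by deleting the vertices that lie in another selected piece. Obtain $G_0$ from $G$ by deleting all vertices of selected pieces. For $i\ge1$, apply Lemma~\ref{lem:linked} to $G_i$ and $\partial P_i\cap V(G_i)$. The resulting pairs $(Q,W_Q)$ are the clusters.

Next, mark each edge of $G_0$ independently with probability $q:=h/(100dn)$. Let $X$ be the set of ends of marked edges, and apply Lemma~\ref{lem:linked} to $G_0$ and $X$. Output one frame for each resulting piece $Q$, with $U:=W_Q$. This completes the algorithm. For the analysis, fix a $K_h$-model in $G$.

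{\bf Step 1.} \emph{Many pieces contain many edges of the model.} Call a branch set \emph{hidden} if it lies in $P-\partial P$ for some piece $P$. Hidden branch sets are pairwise adjacent, so they all lie in the same piece. Hence there are at most $2n^{0.27}$ of them. Every other branch set meets the boundary of each piece that it meets. Call a branch set \emph{light} if it is not hidden and meets at most $2n^{0.31}$ pieces. At most $n^{0.48}/2\le h/2$ branch sets are neither hidden nor light. So at least $h/3$ are light.

Fix one edge between each two light branch sets, and call these edges \emph{links}. There are at least $n^{0.96}/20$ links. A piece $P$ is \emph{rich} if it contains more than $n^{0.15}|\partial P|$ links. The other pieces contain at most $n^{0.94}$ links in total. Since $\|P\|<n^{0.53}$, there are at least $n^{0.425}$ rich pieces.

A light branch set is \emph{free} if it meets no selected piece. It is \emph{private} to $P_i$ if $P_i$ is the only selected piece that it meets. A light branch set fails to be free with probability at most $2n^{-0.02}$. By Markov's inequality, with probability $1-o(1)$ at least $h/4$ branch sets are free.

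Similarly, given that a rich piece $P$ is selected, a link in $P$ fails to join two branch sets private to $P$ with probability at most $4n^{-0.02}$. So more than half of its links fail with probability at most $8n^{-0.02}$. The expected number of selected rich pieces is at least $n^{0.095}$. By Chernoff's and Markov's inequalities, with probability $1-o(1)$ there are at least $n^{0.09}$ indices $i$ such that
\begin{equation}\label{eq:rich}
P_i\text{ contains more than }\tfrac12n^{0.15}|\partial P_i|\text{ links between branch sets private to }P_i.
\end{equation}

{\bf Step 2.} \emph{Choosing $U$.} The free branch sets and the links between them lie in $G_0$. Take two disjoint families of $\lceil h/9\rceil$ free branch sets. Since $\binom h2<dn$, we have $qh<1$. So each member of the first family has a marked link to the second with probability at least $qh/18$, and these events are independent. The expected number that occur is at least $h^3/(16200dn)$. The expected number of marked edges is at most $h/100$. By Chernoff's inequality, with probability $1-o(1)$, we have $|X|<h/8$ and $X$ meets at least $h^3/(10^5dn)\ge n^{0.4}$ free branch sets.

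Thus $\sum_Q|W_Q|<h/4$ for the division of $G_0$, and some free branch set $B_0$ avoids all these sets $W_Q$. Then $B_0$ lies in $Q_0-W_{Q_0}$ for a single piece $Q_0$. Consider the frame with $U=W_{Q_0}$. Every other free branch set is adjacent to $B_0$, and so meets $Q_0$. If it avoids $U$ then it lies in $Q_0-U$, which is disjoint from $X$. Hence at least $h^3/(10^5dn)$ free branch sets meet $U$. This proves (i).

{\bf Step 3.} \emph{Finding good clusters.} Let $i$ satisfy \eqref{eq:rich}. The links counted there lie in $G_i$. By Lemma~\ref{lem:linked}, for some cluster $(Q,W)$ in $G_i$, more than $\frac14n^{0.15}|W|$ of them lie in $Q$. We show that this cluster is good, using the following fact.
\begin{itemize}
\item[$(\dagger)$] Let $xy$ be an edge of $G$ whose ends lie in branch sets that are free or private to $P_i$. If $x\in V(Q)$ and $xy\notin E(Q)$, then $x\in W$.
\end{itemize}
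Indeed, if $xy\notin E(P_i)$ then $x\in\partial P_i$. Otherwise $xy$ is an edge of another piece in the division of $G_i$, and $x\in\partial Q$.

A \emph{fragment} is a component of $B\cap Q$, where $B$ is a branch set private to $P_i$. By $(\dagger)$, a fragment that avoids $W$ is the whole of $B$. This is impossible, since $B$ meets $\partial P_i$. So every fragment meets $W$, and there are at most $|W|$ fragments. Distinct links in $Q$ join distinct pairs of fragments. Contracting the fragments therefore gives a minor of $Q$ with more than $\frac14n^{0.15}$ times as many edges as vertices. By Theorem~\ref{th:dense}, $Q$ has the required model.

Say $z$ private branch sets meet $Q$. Then $z\le|W|$ and $\binom z2>\frac14n^{0.15}|W|$, so $z>\frac12n^{0.15}$. Thus any set of fewer than $n^{0.12}$ vertices avoids a private branch set that meets $Q$, and avoids a free branch set that meets $U$. These two branch sets and the link between them contain a path from $Q$ to $U$. By $(\dagger)$, its last vertex in $Q$ belongs to $W$, so the path contains an exit. Apply Menger's Theorem in the graph obtained from $G$ by deleting $V(Q)\setminus W$ and each $G_j$ with $j\notin\{0,i\}$. We obtain at least $n^{0.12}$ disjoint exits. This proves (ii).
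\end{proof}

\section{The Algorithm}

The following theorem deals with the range in which density is of little use.

\begin{theorem}\label{th:gap}
There is a constant $c$ with the following property. Given an $n$-vertex graph $G$ and integers $t$ and $h$ with
\[
3\le t\le n^{1/40},\qquad n^{0.48}\le h\le\eta(G),\qquad h^3\ge t^{25}\,n\log^cn,
\]
we can efficiently find a $K_t$-model in $G$ with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:small}. Unless it gives a $K_t$-model, run the procedure below on each frame, abandoning the frame if some step cannot be carried out. We analyse a frame that satisfies (i) and (ii). Let
\[
d:=d(t),\qquad w:=39\gamma t,\qquad m:=32\gamma t^2,\qquad \mu:=32\gamma dw,\qquad k:=m\mu .
\]
Then $k\in O(t^4\log^7n)$. Hence $m\le n^{0.09}$ and $k\le n^{0.12}$. If $c$ is large enough then
\[
|U|\ge\frac{h^3}{10^5dn}\ge3\gamma(\tau(16k)+1).
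\]

First discard the clusters that do not have $k$ disjoint exits. This is tested by maximum flow, and no good cluster is lost. Now proceed in rounds. Each round finds a $K_t$-model or discards a cluster that is not good. Thus there are only polynomially many rounds.

In a round, choose remaining clusters $(Q_1,W_1),\dots,(Q_m,W_m)$ that lie in distinct subgraphs $G_i$. This is possible by (ii). Let $H:=G-\bigcup_jV(Q_j)$. Since $H$ contains $G_0$, the set $U$ is $\gamma$-linked in $H$.

We find $k$ disjoint paths to $U$, with $\mu$ of them starting in each $W_j$, and with all other vertices in $H$. To do so, give a source of capacity $\mu$ to each $W_j$, direct the edges between $W_j$ and $H$ into $H$, and give every vertex capacity $1$. Every cut in this network has capacity at least $k$, because it either contains all $m$ sources, or meets $k$ disjoint exits of some cluster. An integral maximum flow gives the paths.

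Let $S$ be the set of second vertices of these paths. A vertex of $S$ is \emph{owned} by the cluster in which its path starts. Apply Lemma~\ref{lem:rooted} in $H$. We obtain an $S$-rooted model of a grid with $t$ rows and $k/(8\gamma)=4t^2\mu$ columns. In each top branch set choose one vertex of $S$, called a \emph{root}. Split the columns into $4t^2$ intervals of length $\mu$.

Form a bipartite graph on the intervals and the $m$ clusters, by joining an interval to each cluster that owns one of its roots. The \emph{weight} of this edge is the number of such roots. This graph is a minor of $G$: contract the top row within each interval, and contract the component of each $Q_j$ that contains $W_j$. It has at most $2m$ vertices. If it has at least $2dm$ edges, then Theorem~\ref{th:dense} gives a $K_t$-model. Otherwise, the edges of weight less than $w$ have total weight less than $2dmw=2t^2\mu$. The remaining edges have total weight more than $2t^2\mu$, and the total weight at each vertex is at most $\mu$. So a maximal matching among the remaining edges has at least $t^2$ edges.

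Consider an edge of this matching, with cluster $(Q,W)$. Let $T$ be a set of $w$ roots in the interval that are owned by the cluster, ordered from left to right. Add $T$ to $Q$, joining each root to the first vertex of its path. The terminals $T$ then have degree $1$, and have distinct neighbours in $W$. Run the procedure of Lemma~\ref{lem:twist} on this graph with $p=2t$. If it succeeds for every edge of the matching, then contract the branch sets of the grid and apply Lemma~\ref{lem:weave} to obtain a $K_t$-model. Otherwise, discard a cluster for which it fails.

It remains to show that the procedure does not fail for a good cluster. Consider the $K_{\lceil n^{0.1}\rceil}$-model in $Q$. Let $(Y,Z)$ be a separation of order $s\le6t$ in which some branch set is disjoint from $Y$. Then every branch set that avoids $Y\cap Z$ is disjoint from $Y$. Each branch set meets $W$, so $|W\cap Z|\ge n^{0.1}-s>\gamma s$. Since $W$ is $\gamma$-linked, $|W\cap Y|\le\gamma s$. A terminal in $Y$ either lies in $Y\cap Z$ or has its neighbour in $W\cap Y$. Hence
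\[
|T\cap Y|\le(\gamma+1)s\le12\gamma t<w/3 .
\]
So any $6t+5$ of the branch sets satisfy $(*)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Run the algorithms of Theorems~\ref{th:dense} and \ref{th:gap} for all $t,h\le n$, each within its polynomial time bound. Check every model that is returned, and output the largest, or a single vertex if there is none. Let $h:=\eta(G)$.

{\bf Case 1.} $h\le n^{23/47}$: A single vertex achieves the desired ratio.

{\bf Case 2.} $h\ge n^{24/47}$: Since $\|G\|\ge\binom h2$, Theorem~\ref{th:dense} gives a $K_t$-model with $t\in\Omega(h^2/(n\log n))$. Thus $h/t\in O(n^{23/47}\log n)$.

{\bf Case 3.} $n^{23/47}<h<n^{24/47}$: Let $t:=\lfloor(h^3/(n\log^cn))^{1/25}\rfloor$. Then $3\le t\le n^{1/47}$ and $h\ge n^{0.48}$. So Theorem~\ref{th:gap} gives a $K_t$-model, and
\[
\frac ht\le2\,h^{22/25}\,n^{1/25}\log^{c/25}n\le2\,n^{23/47}\log^{c/25}n. \qedhere
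\]
\end{proof}

\section{Open Problems}

The main remaining question is the optimal exponent in Theorem~\ref{th:main}. Almost all of our loss comes from one step. We need a rooted grid with $t$ rows and about $t^4$ columns, and we obtain it from a square grid of side about $t^4$, at the cost of treewidth about $t^{24}$. A direct construction of either this thin grid or a $K_t$-model should give a better ratio.

Theorem~\ref{th:gap} needs $\eta(G)$ to be close to $\sqrt n$, because Lemma~\ref{lem:small} compares the number of edges in a model with the total boundary of a division. When $\eta(G)$ is much smaller, the best guarantee that we know in terms of $\eta(G)$ alone is $t\in\Omega(\eta(G)^{1/2301})$, which follows from \cite{GSW,JW}.

\begin{problem}
Is there a polynomial-time algorithm that finds a $K_t$-model with $t\ge\sqrt{\eta(G)}/(\log n)^{O(1)}$ in every $n$-vertex graph $G$?
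\end{problem}

With Theorem~\ref{th:dense}, a positive answer would give the ratio $n^{1/3}(\log n)^{O(1)}$.

\appendix
\section{Two Decompositions}\label{app}

To \emph{split} a piece $P$ along a separation $(Y,Z)$ means to replace it by $P[Y]$ and $P[Z]$, with the edges inside $Y\cap Z$ kept only in the former.

\begin{proof}[Proof of Lemma~\ref{lem:divide}]
Given a graph with $\nu$ vertices, the algorithm of Alon, Seymour and Thomas \cite{AST} efficiently finds either a $K_t$-model, or a separation $(Y,Z)$ of order at most $t^{3/2}\sqrt\nu$ with $|Y\setminus Z|,|Z\setminus Y|\le2\nu/3$. Starting from $G$, use it to split each piece with $\nu>r$ vertices.

Let $\sigma:=t^{3/2}/\sqrt r\le\frac1{12}$. Each of the two new pieces has at most $3\nu/4$ vertices, and their orders sum to at most $\nu(1+t^{3/2}/\sqrt\nu)$. Along any branch of the recursion, the product of the factors $1+t^{3/2}/\sqrt\nu$ is at most
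\[
\exp\Big(\sigma\sum_{i\ge0}(3/4)^{i/2}\Big)\le e^{8\sigma}\le1+16\sigma .
\]
Hence $\sum_P|P|\le(1+16\sigma)n$ at the end. A vertex in $j\ge2$ pieces contributes $j\le2(j-1)$ to $\sum_P|\partial P|$. Thus $\sum_P|\partial P|\le32\sigma n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linked}]
Define the \emph{sparsity} of a separation $(Y,Z)$ of a piece $Q$ to be
\[
|Y\cap Z|\,/\min\{|W_Q\cap Y|,|W_Q\cap Z|\},
\]
taken to be infinite if the denominator is $0$. A separation whose sparsity is within a factor of $O(\log n)$ of the minimum can be found efficiently \cite{FHL}. Let $\kappa:=1/\log n$ and $\eps:=\frac12(1-(2/3)^\kappa)$. Thus $\eps\le\frac16$ and $\eps\in\Theta(1/\log n)$.

Start with the single piece $H$, and split a piece whenever the algorithm finds a separation of sparsity less than $\eps$. This does not change $W_Q$ for any other piece $Q$. At the end, each $W_Q$ is $\gamma$-linked in $Q$, for a suitable $\gamma\in O(\log^2n)$.

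Consider a split of a piece with $|W_Q|=u$. Let $u_1\le u_2$ be the corresponding sizes for the two new pieces. The separation has order less than $\eps u_1$, so $u_1\ge1$ and $u_1+u_2\le u+2\eps u_1$. Hence $u_2<u$ and $u_1\le2u/3$. Therefore
\[
u_1^{1+\kappa}+u_2^{1+\kappa}\le u^\kappa\big((1-2\eps)u_1+u_2\big)\le u^{1+\kappa}.
\]
So at all times $\sum_Q|W_Q|\le\sum_Q|W_Q|^{1+\kappa}\le|X|^{1+\kappa}\le2|X|$. In particular, there are at most $2|X|$ splits.
\end{proof}

\end{document}
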